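\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\title{J\'onsson groups from Greendlinger's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corson proved that an uncountable cardinal carries a J\'onsson algebra exactly when it carries a simple torsion-free J\'onsson group. His proof depends on an embedding theorem of Obraztsov, and through it on Ol'shanskii's theory of graded diagrams. We prove the same theorem, for regular and singular cardinals alike, by writing down a presentation and applying the classical lemmas of van Kampen and Greendlinger. The resulting group is even generated as a semigroup by each subset of full cardinality.
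\end{abstract}

\maketitle

\section{Introduction}

An algebra with countably many finitary operations is called \emph{J\'onsson} if it has no proper subalgebra of its own cardinality. A \emph{J\'onsson group} is a group with the corresponding property for subgroups. The first uncountable examples are due to Shelah \cite{Sh}, who used small cancellation over amalgamated products to obtain one of cardinality $\aleph_1$, and one of cardinality $\lambda^+$ whenever $2^\lambda=\lambda^+$. Po\'or and Rinot \cite{PR} extended this method to all successors of regular cardinals, and to regular $\kappa$ satisfying $\square(\kappa)$, with a stronger conclusion. The general result is the following theorem of Corson \cite{Cor}.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable cardinal. Some algebra of cardinality $\kappa$ is J\'onsson if and only if some simple torsion-free group of cardinality $\kappa$ is J\'onsson.
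\end{theorem}

The argument in \cite{Cor} is a short deduction from an embedding theorem of Obraztsov \cite{Ob}. That theorem supplies the group together with a description of all its subgroups, and it rests on the theory of graded diagrams developed in Ol'shanskii's book \cite{Ol}. The later constructions in \cite{COV,CS} rely on the same theory, and we know of no earlier proof of Theorem \ref{main} which avoids it.

We give a direct proof. The only group theory we quote is van Kampen's lemma and Greendlinger's lemma for planar diagrams, a consequence of Euler's formula. We also use the $\Delta$-system lemma and the existence of de Bruijn sequences. We do not recover Obraztsov's description of the small subgroups. On the other hand, the proof shows at no extra cost that the group has no proper sub\emph{semigroup} of cardinality $\kappa$.

The plan is to take $\kappa$ generators and, for enough tuples $g_0,\dots,g_n$ of elements, to declare that a long product of the $g_i$ equals a prescribed generator. The usual obstacle is that the $g_i$ may contain large parts of earlier relators, so that no ordinary small cancellation condition holds. We remove it by admitting as relators \emph{all} ways of spelling the product, each $g_i$ being written in its own finite alphabet. The J\'onsson algebra is used to ensure that a small part of a relator determines its whole alphabet. If two faces of a diagram share a long arc, then either they cancel modulo earlier relators, or one of them merely changes the spelling of the other and can be absorbed into it. Minimal diagrams are therefore classical small cancellation diagrams.

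Several ingredients are borrowed. Alternating relators whose overlaps are controlled by malnormality come from \cite{Sh}, and the proof of Proposition \ref{properties} follows the pattern of the amalgamation lemma in \cite[Section 3]{PR}, which goes back to Hesse's appendix to \cite{Sh}. Merging and absorbing faces is standard in graphical and cubical small cancellation \cite{Gr,Wi}. Lemma \ref{closure} is a form of the known fact that J\'onsson algebras may be taken locally finite \cite[Theorem 3.10]{Dev}. Lemma \ref{coloring} adapts a coloring of Fern\'andez-Bret\'on and Rinot \cite[Section 2]{FR}, in which the size of a finite set selects some of its elements.

\section{The proof}

One implication of Theorem \ref{main} is trivial, since a group is an algebra under multiplication and inversion. For the other, fix a J\'onsson algebra whose underlying set is the uncountable cardinal $\kappa$. We first extract from it a closure operation and a coloring. For $E\subseteq\kappa$ write $E_{>\alpha}=\{\beta\in E:\beta>\alpha\}$.

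\begin{lemma}\label{closure}
There is a family of subsets of $\kappa$, called \emph{closed}, which contains $\emptyset$ and $\kappa$ and is stable under intersections, such that the least closed superset $\cl(E)$ of a set $E$ has these properties:
\begin{enumerate}
\item if $E$ is finite then $\cl(E)$ is finite;
\item if $\alpha\in\cl(E)\setminus E$ then $\alpha\in\cl(E_{>\alpha})$;
\item if $|E|=\kappa$ then every $\alpha<\kappa$ is in the closure of a finite subset of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the terms of the algebra as $t_1,t_2,\dots$, with repetitions allowed, so that $t_k$ uses only the first $k$ variables. For $s=\{\alpha_1<\dots<\alpha_k\}$ put $\chi(s)=t_k(\alpha_1,\dots,\alpha_k)$. Call $T$ closed if $\chi(s)\in T$ whenever $s\subseteq T$ is finite and nonempty and $\chi(s)<\min s$.

For (1), choose ordinals one at a time. At each step take the largest unchosen ordinal which either belongs to $E$ or has the form $\chi(s)<\min s$ for a set $s$ of ordinals already chosen. There are finitely many candidates, and each choice creates only smaller new candidates. So the sequence decreases and must stop, and it stops at a closed superset of $E$.

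For (2), the set $\{\beta:\beta<\alpha\}\cup\cl(E_{>\alpha})$ is closed and includes $E$, so it contains $\alpha$. For (3), the set $E_{>\alpha}$ generates the algebra, so $\alpha$ is the value of some $t_k$ at an increasing tuple from $E_{>\alpha}$. Since $E_{>\alpha}$ has no largest element, the tuple may be taken to have length $k$. Thus $\alpha=\chi(s)$ with $s\subseteq E_{>\alpha}$.
\end{proof}

\begin{lemma}\label{coloring}
Let $|\Lambda|=\kappa$. There is a function $d$ from the finite closed sets to $\Lambda$ with the following property. If $\mathcal Y$ is a family of $\kappa$ finite subsets of $\kappa$ and $\lambda\in\Lambda$, then every finite subfamily of $\mathcal Y$ extends to a finite $\mathcal F\subseteq\mathcal Y$ with $d(\cl(\bigcup\mathcal F))=\lambda$.
\end{lemma}

\begin{proof}
Fix $\varphi:\kappa\to\Lambda$ taking every value $\kappa$ times, and $f:\omega\to\omega$ taking every value on arbitrarily long intervals. Let $\rho(S)$ be the least size of a set whose closure is $S$. If some $e\in S$ satisfies $|S_{>e}|=f(\rho(S))$, put $d(S)=\varphi(e)$. Otherwise let $d(S)$ be arbitrary.

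By the $\Delta$-system lemma, $\mathcal Y$ has members $R\cup P_\xi$ for $\xi<\omega_1$, where the $P_\xi$ are pairwise disjoint and have the same size $k\geq1$. We may assume that $\mu_\xi=\max P_\xi$ increases with $\xi$. Pick $e>\mu_{\omega^2}$ with $\varphi(e)=\lambda$. By Lemma \ref{closure}(3), we can enlarge the given subfamily so that the closure $S$ of its union includes $R\cup\{e\}$. Choose $N\geq\rho(S)+k$ such that $f$ has constant value $|S_{>e}|$ on the interval $(N-k,N]$.

For $i=N-1,\dots,0$ in turn, add to the subfamily a set $R\cup P_\xi$ such that $\omega\cdot i\leq\xi<\omega\cdot(i+1)$ and $\mu_\xi$ is outside the current closure, which is finite. By Lemma \ref{closure}(2) this step does not change the closure above $\mu_\xi$. Hence the number of elements above $e$ never changes. Moreover, in the final closed set none of the $N$ chosen ordinals $\mu_\xi$ is in the closure of the elements above it, so each belongs to every generating set. Thus $\rho$ ends at a value at least $N$. It grows by at most $k$ in each step, so at some step it lies in $(N-k,N]$. The subfamily at that step is as required.
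\end{proof}

We turn to the presentation. The generators, or \emph{letters}, are the elements of $\kappa$. For a group word $u$, let $\supp u$ be the set of letters occurring in $u$ with either exponent. We say that $u$ is \emph{over} $T$ if $\supp u\subseteq T$. A subword of a cyclic word is a prefix of one of its cyclic permutations. Apply Lemma \ref{coloring} to the set $\Lambda$ of quadruples $(C,U,h,z)$ in which $C,U\subseteq\kappa$ are finite, $h$ is a word and $z$ is a letter. Also fix a strict linear order $\prec$ on the finite subsets of $\kappa$.

For each finite closed $S$ we define, by recursion on $|S|$, certain words over $S$ called \emph{relators of rank $S$}. For closed $T$ we write
\[
G_T=\langle\, T\mid\text{all relators whose rank is a subset of }T\,\rangle ,
\]
and we put $G=G_\kappa$. When $T\subseteq T'$, elements of $G_T$ are interpreted in $G_{T'}$ through the natural homomorphism, which is not yet known to be injective.

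\begin{definition}\label{scheme}
A \emph{scheme of rank $S$} consists of closed proper subsets $C,S_0,\dots,S_n$ of $S$ with $n\geq4$, a letter $z\in C$, and elements $g_i\in G_{S_i}$ for $0\leq i\leq n$, such that
\begin{enumerate}[(a)]
\item $C\subsetneq S_i$ for all $i$, $S_0\cap S_i=C$ for $i\geq1$, and $S_1\prec\dots\prec S_n$;
\item the set $E=S_1\cup\dots\cup S_n$ satisfies $\cl(E)=S$ and $S_0\subseteq\cl(E_{>\max S_0})$;
\item every word $u$ representing $g_i$ in $G_{S_i}$ satisfies $\cl(C\cup\supp u)=S_i$;
\item if $a,b\in G_C$ and $ag_0b=g_0$ in $G_{S_0}$, then $a=b=1$ in $G_C$;
\item $d(S)=(C,S_0,h,z)$, where $h$ is a word representing $g_0$ in $G_{S_0}$.
\end{enumerate}
\end{definition}

\begin{definitions}\label{relators}
Given such a scheme, put $L=2^{|S|+10}$. Take a cyclic sequence of $L$ symbols $A$ and $B$, depending only on $|S|$, in which any $|S|+10$ consecutive symbols determine their position (a de Bruijn sequence \cite{dB}). The substitutions
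\[
A\mapsto(0,1,0,2,0,3,\dots,0,n),\qquad B\mapsto(0,2,0,1,0,3,\dots,0,n)
\]
turn it into a sequence $i_1,\dots,i_\ell$, where $\ell=2nL$. The relation we wish to impose is
\begin{equation}\label{relation}
g_{i_1}g_{i_2}\cdots g_{i_\ell}=z .
\end{equation}
Put $y_j=g_{i_j}$ for $j<\ell$ and $y_\ell=g_nz^{-1}$. A \emph{spelling} of the scheme is a cyclic word $u_1\cdots u_\ell$ such that $u_j$ is over $S_{i_j}$ and
\[
u_j=c_{j-1}^{-1}\,y_j\,c_j\quad\text{in }G_{S_{i_j}}\qquad(1\leq j\leq\ell)
\]
for some $c_0,\dots,c_\ell\in G_C$ with $c_0=c_\ell$. We call $u_j$ a \emph{block}, with \emph{index} $i_j$ and \emph{alphabet} $S_{i_j}$. Blocks of index $0$ are \emph{separators}, and the others are \emph{main blocks}. The $2n$ blocks arising from one symbol $A$ or $B$ form a \emph{round}.

The relators of rank $S$ are the cyclically reduced spellings of the schemes of rank $S$ (\emph{positive} relators) and their inverses (\emph{negative} relators). A relator is always considered together with its scheme, sign and division into blocks. A subword of a relator is \emph{long} if it contains at least $L/100$ whole rounds.
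\end{definitions}

We record three consequences of the definitions. First, (c) gives
\begin{equation}\label{block}
\cl(C\cup\supp u_j)=S_{i_j}.
\end{equation}
In particular every block contains a letter outside $C$.

Second, every round $p$ satisfies
\begin{equation}\label{round}
\cl(\supp p)=S .
\end{equation}
Indeed, by \eqref{block} and Lemma \ref{closure}(2), $\cl(\supp p)$ includes $E_{>\max S_0}$. By (b) it includes $S_0$, and hence $C$. By \eqref{block} again it includes every $S_i$.

Third, a letter of $C$ can be moved across the junction of two blocks by changing the corresponding $c_j$. Only letters of $C$ can cancel at a junction, so the cyclic reduction of a spelling is a spelling. Hence every spelling is conjugate in the free group to a relator, and \eqref{relation} holds in $G$. By moving letters of $C$ into main blocks, we also arrange that \emph{in a relator each separator begins and ends with a letter of $S_0\setminus C$}.

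The next lemma takes the place of a small cancellation condition.

\begin{lemma}\label{overlap}
Let $p$ be a subword of a relator $r$ of rank $S$, and also a long subword of a relator $r'$ of rank $S'$. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some block of $r$ which meets $p$ has an alphabet including $S'$.
\item The relators have the same scheme and sign, and for some $j$ a point of $p$ is the junction of the $j$th and $(j+1)$st blocks in both. When cut open at this point, $r$ and $r'$ are equal modulo relators whose ranks are proper subsets of $S$.
\end{enumerate}
In particular, a long subword of a relator occurs in it at only one position, and its inverse does not occur in it.
\end{lemma}

\begin{proof}
Assume that (i) fails, and put $s=|S'|$. The word $p$ contains at least $10\cdot2^s$ rounds of $r'$, and by \eqref{round} none of them lies inside a block of $r$. So $p$ meets more than $10\cdot2^s$ blocks of $r$.

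\emph{The ranks agree.} Suppose that $p$ contains at most two rounds of $r$, so that it lies within four consecutive rounds. Main blocks of different indices have different supports by \eqref{block}, and $\supp p\subseteq S'$. Hence $p$ contains at most $4\cdot2^s$ main blocks of $r$ and meets at most $8\cdot2^s+3$ blocks, a contradiction. So $p$ contains at least three rounds of each relator, and $S=\cl(\supp p)=S'$. By (e), the two schemes have the same $C$, $S_0$, $g_0$ and $z$.

\emph{The blocks agree.} In either relator, the main blocks are exactly those gaps between successive occurrences of letters of $S_0\setminus C$ which contain a letter outside $S_0$. Thus the main blocks which are flanked within $p$ by such letters are the same for $r$ and $r'$, and so are the separators between them. Call all these blocks \emph{common}. Every index of either scheme occurs among them, and \eqref{block} determines their alphabets. So the schemes have the same set $\{S_1,\dots,S_n\}$, and by (a) the same enumeration of it.

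After a main block of index $n$, the next main block has index $1$ or $2$ in a positive relator, and index $n-1\geq3$ in a negative one. Hence the signs agree, and we may assume that both are positive. Rounds end at the blocks of index $n$, so the relators share at least $10\cdot2^s-2\geq s+10$ consecutive rounds in $p$. These determine a position in the de Bruijn sequence. Therefore each common block has the same number $j$ in $r$ as in $r'$.

\emph{The elements agree.} Use primes for the data of $r'$. A common separator $u_j$ gives
\[
c_{j-1}^{-1}\,g_0\,c_j=(c'_{j-1})^{-1}g_0\,c'_j\quad\text{in }G_{S_0},
\]
so $c_{j-1}=c'_{j-1}$ and $c_j=c'_j$ by (d). The main blocks between common separators now give $g_i=g'_i$ for every $i$, and the schemes coincide. Cut both relators at the end of a common separator $u_j$. Modulo the relators of the groups $G_{S_i}$, each becomes $c_j^{-1}y_{j+1}\cdots y_\ell\,y_1\cdots y_jc_j$. This proves (ii).

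For the last assertion take $r=r'$ or $r=(r')^{-1}$, and note that (i) fails because each alphabet is a proper subset of the rank.
\end{proof}

We now state the two classical facts we need. A \emph{diagram} is a finite, connected, simply connected planar $2$-complex whose oriented edges are labeled by letters. An \emph{arc} is a maximal path whose inner vertices have degree $2$. It is \emph{interior} if none of its edges is on the boundary of the diagram.

\smallskip
\noindent\emph{Van Kampen's lemma} \cite[Section V.1]{LS}. If a reduced word $w$ is freely equal to a product of conjugates of cyclically reduced words $r_1,\dots,r_k$, then $w$ is the boundary label of a diagram whose faces are labeled by a sublist of $r_1,\dots,r_k$. Conversely, the boundary label of any diagram is freely equal to a product of conjugates of its face labels, one for each face.

\smallskip
\noindent\emph{Greendlinger's lemma} (\cite[Section V.4]{LS}, \cite[Theorem 9.4]{MW}). Suppose that a diagram has at least one face and no vertex of degree $1$, and that no face is bounded entirely by five or fewer interior arcs. Then the boundary of some face consists of a subpath of the boundary cycle of the diagram followed by at most three interior arcs.

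\smallskip
To choose minimal objects, we compare finite multisets of ordinals by the multiplicity of the largest ordinal at which they differ. This is a well-order, namely that of Cantor normal forms. One word is \emph{lighter} than another if its multiset of letters, with exponents ignored, is smaller.

\begin{lemma}\label{most}
Let $w$ be a nonempty cyclically reduced word which is trivial in $G$. Then some subword of the cyclic word $w$ is also a subword of a relator, and contains more than nine tenths of its rounds.
\end{lemma}

\begin{proof}
Write $w$ as a product of conjugates of relators so that the multiset of the sizes of their ranks is least, and take the diagram given by van Kampen's lemma. It has a face, and it has no vertex of degree $1$ because all labels are cyclically reduced.

Suppose that the label $p$ of an interior arc is long in the label $r'$ of an adjacent face. Let $r$ label the face on the other side, both labels being read in the direction of the arc, and let $S,S'$ be the ranks of $r,r'$. The two faces are distinct, since $p^{-1}$ does not occur in $r'$. Deleting an edge of the arc therefore merges them into one face.

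In case (i) of Lemma \ref{overlap}, delete an edge belonging to the block mentioned there. The new face label arises from $r$ by replacing one letter of that block with a word equal to it in $G_{S'}$. Up to inversion it is again a spelling of the scheme of $r$, so it is conjugate to a single relator of rank $S$. In case (ii), we have $S=S'$, and the new label is a product of conjugates of relators whose ranks are proper subsets of $S$. In both cases the converse part of van Kampen's lemma gives a smaller expression for $w$, a contradiction.

So no interior arc is long. In a face with $L$ rounds, $k$ consecutive interior arcs thus meet at most $kL/100+k+1$ rounds. Since $L\geq2^{10}$, this is less than $L/10$ when $k\leq5$. Greendlinger's lemma now applies and gives the required subword.
\end{proof}

\begin{lemma}\label{lighter}
Let $w$ be a word over a closed set $T$. If a subword of $w$ consists of more than half of the rounds of a relator, then $w$ is equal in $G_T$ to a lighter word over $T$.
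\end{lemma}

\begin{proof}
Write the relator as $pq$, where $p$ is the given subword and consists of $k>L/2$ rounds. Its rank $S$ is included in $T$ by \eqref{round}. Let $\beta=\max S$. By (b) and Lemma \ref{closure}(2), we have $\beta\notin S_0$ and $\beta\in S_i$ for some $i$. For such an $i$, \eqref{block} shows that $\beta$ occurs in every block of index $i$.

For each index $i$, choose a block $v_i$ of that index in $p$ with the fewest occurrences of $\beta$. Let $t\geq1$ be the total number of occurrences of $\beta$ in $v_0,\dots,v_n$. Then $p$ has at least $kt$ occurrences. Each block of index $i$ in $q$ is equal in $G_{S_i}$ to $av_ib$ for some words $a,b$ over $C$. Hence $p=q^{-1}$ is equal in $G_S$ to a word over $S$ with only $(L-k)t<kt$ occurrences of $\beta$. Substituting this word for $p$ makes $w$ lighter.
\end{proof}

Recall that $K\leq G$ is \emph{malnormal} if $K\cap hKh^{-1}=\{1\}$ for all $h\in G\setminus K$.

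\begin{proposition}\label{properties}
The group $G$ is torsion-free and has cardinality $\kappa$. For every closed $T$, the map $G_T\to G$ is injective and has malnormal image.
\end{proposition}

\begin{proof}
By Lemma \ref{most}, distinct letters are distinct in $G$, so $|G|=\kappa$. A lightest word representing a nontrivial element of the kernel of $G_T\to G$ would be cyclically reduced, and Lemmas \ref{most} and \ref{lighter} would make one of its cyclic permutations lighter. So this map is injective.

Suppose that $w$ is a lightest word representing a nontrivial element of finite order, say of order $k$. Then $w$ is cyclically reduced. Let $p$ be the subword of $w^k$ given by Lemma \ref{most}. After permuting $w$ cyclically, we may assume that $p$ is a prefix of $w^k$. By Lemma \ref{lighter}, at most $L/2$ of the rounds of $p$ lie in the initial copy of $w$. So $p=wq$, where $q$ contains more than $2L/5-1$ rounds and is long. But $q$ is also a prefix of $p$, so it occurs at two positions of the relator. This contradicts Lemma \ref{overlap}.

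Finally, suppose that $hah^{-1}b=1$, where $h\notin G_T$ and $a,b\in G_T$ are nontrivial. After conjugating $a$ and $b$ in $G_T$, we may take $h$ to be a lightest word representing an element of the double coset $G_ThG_T$. Then $h$ is reduced, and it begins and ends with letters outside $T$. Represent $a$ and $b$ by lightest words over $T$. The word $hah^{-1}b$ is cyclically reduced, so Lemma \ref{most} gives a subword $p$ of it. By Lemma \ref{lighter}, none of the four factors contains more than $L/2$ consecutive rounds.

In particular $p$ crosses from one factor to another, so it contains a letter outside $T$. By \eqref{round}, no round lies inside $a$ or $b$, and hence at most four rounds of $p$ meet $a$ or $b$. The remaining rounds lie in the segments in which $p$ meets $h$ and $h^{-1}$. There are two or three such segments. If there are two, they are a suffix of $h^{\pm1}$ and a prefix of $h^{\mp1}$. If there are three, the middle one is all of $h^{\pm1}$ and the others lie in $h^{\mp1}$. Either way, a longest segment contains the inverse of each of the others. It has at most $L/2$ rounds, so another segment has more than $L/5-2$ rounds and is long. This again contradicts Lemma \ref{overlap}.
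\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{properties}, we may regard each $G_T$ as a subgroup of $G$, and it remains to show that $G$ is J\'onsson and simple. Let $H\subseteq G$ be any subset of cardinality $\kappa$ and let $z$ be a letter. We show that $z$ is a product of elements of $H$.

For $g\in H$, choose a finite closed set $T_g$ which is minimal subject to $z\in T_g$ and $g\in G_{T_g}$. Each $G_{T_g}$ is countable, so $\mathcal X=\{T_g:g\in H\}$ has cardinality $\kappa$.

For $U\in\mathcal X$, let $\theta_U$ be the number of members of $\mathcal X$ which do not include $U$. We claim that $\theta_U=\kappa$ for some $U$. Otherwise, well-order $\mathcal X$ so that $\theta_U$ is nondecreasing. For the first $\omega$ sets $U$, the cardinals $\theta_U$ are bounded by the next one, say $\theta<\kappa$. Since $\theta\cdot\aleph_0<\kappa$, some member of $\mathcal X$ includes all these infinitely many sets, which is impossible for a finite set.

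Fix $g_0\in H$ such that $S_0=T_{g_0}$ has $\theta_{S_0}=\kappa$, and let $h$ be a word over $S_0$ representing $g_0$. As $S_0$ is finite, there is $C\subsetneq S_0$ for which
\[
\mathcal Y=\{T\in\mathcal X: T\cap S_0=C,\ T\neq C\}
\]
has cardinality $\kappa$. The set $C$ is closed and contains $z$. By Lemma \ref{closure}(3), there is a finite $\mathcal F_0\subseteq\mathcal Y$ with at least four members such that $S_0\subseteq\cl\bigl((\bigcup\mathcal F_0)_{>\max S_0}\bigr)$. By Lemma \ref{coloring}, it extends to a family $S_1\prec\dots\prec S_n$ in $\mathcal Y$ such that $S=\cl(S_1\cup\dots\cup S_n)$ satisfies $d(S)=(C,S_0,h,z)$. For $i\geq1$ choose $g_i\in H$ with $T_{g_i}=S_i$.

These data form a scheme of rank $S$. Conditions (a), (b) and (e) hold by construction, and (a) shows that no $S_i$ is all of $S$. Condition (c) is the minimality of $T_{g_i}$. Minimality also gives $g_0\notin G_C$, so (d) follows from the malnormality of $G_C$. Thus \eqref{relation} expresses $z$ as a product of elements of $H$.

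Applying this to $H^{-1}$ shows that $z^{-1}$ is also a product of elements of $H$. So every subset of cardinality $\kappa$ generates $G$ as a semigroup, and in particular $G$ is J\'onsson.

Lastly, a nontrivial $g\in G$ lies in $G_T$ for some finite closed $T$. By malnormality its centralizer lies in the countable group $G_T$. Hence $g$ has $\kappa$ conjugates, and these generate $G$. Therefore $G$ is simple.
\end{proof}

\end{document}
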